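\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\mc}{\mathcal}
\newcommand{\repu}{\mathsf{RePU}}
\newcommand{\relu}{\mathsf{ReLU}}
\newcommand{\seq}{\mathbf a^\gamma_q}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal Smoothness Classes for Deep Rectifier Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which smoothness conditions of Besov type guarantee a given rate
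of $L^p$ approximation, on a bounded domain, by deep ReLU or RePU networks with
$n$ nonzero weights. We describe an explicit sequence space $\seq$ with the
following property. If the coefficients of a wavelet series receive random
signs and are randomly permuted within each level, then the series lies in the
network approximation class $A^\gamma_q$ with probability one if the
coefficients belong to $\seq$, and with probability zero otherwise. This holds
for all $\gamma>0$, all $0<p,q\le\infty$ and every power of the rectifier. For
$p<\infty$ the direct part holds for every arrangement, so $\seq$ is the
largest space of Besov type that embeds into $A^\gamma_q$. We deduce the exact
order of approximation for Besov spaces of generalized smoothness. It passes
through every exponent between the classical $\alpha/d$ and the
super-convergent $2\alpha/d$.
\end{abstract}

\section{Introduction}\label{sec:intro}
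A direct theorem of approximation theory says that some amount of smoothness
guarantees some rate of convergence. For splines and wavelets such theorems
have converses, which show that nothing more can be proved.

For neural networks (NNs) of unbounded depth there is no converse of the usual
kind: their approximation classes embed into no Besov space of positive
smoothness \cite{GKNV}. It is therefore not evident what the final form of a
direct theorem for deep networks should be.

\subsection*{Contribution}
We find the strongest direct theorem that can be stated in terms of the sizes
of the wavelet coefficients on each level. Let us first recall what is known
about $L^p$ approximation of the Besov space $B^\alpha_q(L^\tau)$ by networks
with $n$ nonzero weights.

Our starting point is the theorem of Ali and Nouy \cite{AN}. It concerns
$1<p\le\infty$ and $q\le\tau\le p$, on or above the \emph{critical line}
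$\alpha/d=1/\tau-1/p$. It gives the rate $n^{-\alpha/d}$ for rectified power
units (RePU) of degree at least two, and every smaller exponent for the
rectified linear unit (ReLU).

Yarotsky \cite{Y18} discovered that bit extraction \cite{BMM} doubles the
exponent for H\"older functions. Siegel \cite{Siegel} proved the sharp rate
$n^{-2\alpha/d}$ strictly above the critical line, for
$1\le p,\tau,q\le\infty$, and left the line itself open. Later work treats
width and depth separately \cite{Yang}, anisotropic and mixed smoothness
\cite{YF}, and sharp logarithmic factors for H\"older classes \cite{Nagler}.
These results all keep a fixed distance from the critical line.

In this work we show that networks behave like $N$-term wavelet approximation
in which each term has an explicit \emph{price}, depending on its level and on
the budget $n$. We prove a direct estimate for every wavelet series and an
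inverse estimate for most rearrangements of every wavelet series. Together they
characterize the approximation classes of deep networks up to rearrangement.
As an application we obtain the whole transition between the rates of \cite{AN}
and \cite{Siegel}.

Several ingredients are borrowed. The closest precursor of our price is the
cost of Siegel's encoding of a single sparse vector \cite{Siegel}, and the same
paper derives $L^p$ lower bounds from the VC dimension. Weighted counting of
wavelet terms is the restricted approximation of \cite{CDH}, and coding
positions by trees comes from \cite{CDDD}. Our treatment of the uniform norm
uses the idea of \cite{DPY} of collecting terms along chains of cubes. Almost
sure lower bounds on Besov balls, for networks with quantized weights, appear in
\cite{GKV}. Here the weights are arbitrary real numbers.

\subsection*{Outline}
Sections \ref{sec:nn} and \ref{sec:app} fix the framework, and Section
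\ref{sec:main} summarizes the results. Section \ref{sec:prelim} collects tools
for networks. Section \ref{sec:wav} introduces the function and sequence
spaces. Section \ref{sec:opt} contains the direct and inverse estimates and
ends with the main results, Theorems \ref{thm:main} and \ref{thm:besov}.

\subsection*{Notation and Terminology}
Throughout, $\Omega\subset\R^d$ is nonempty, open and bounded, and
$\partial\Omega$ has measure zero. Bounded Lipschitz domains are examples. We
fix $0<p\le\infty$ and put $\bar p:=\min\{1,p\}$, so that
$\|\cdot\|_{L^p}^{\bar p}$ is subadditive. Constants denoted by $C$, or implied
by $\lesssim$, $\sim$ and $O(\cdot)$, depend only on fixed data such as $d$,
$\Omega$, the exponents, the activation and the wavelet system. Logarithms are
to base two, and $t_+:=\max\{t,0\}$.

A dyadic cube of level $j(Q)=j$ is a set $Q=x_Q+2^{-j}[0,1)^d$ with
$x_Q\in2^{-j}\Z^d$. By \emph{Hardy's inequality} we mean that convolution with
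a geometrically decaying sequence is bounded on $\ell^q$ for all
$0<q\le\infty$.

\subsection{Neural Networks}\label{sec:nn}
We use the model of \cite{GKNV,AN}. For $r\in\N$ let $\rho_r(t):=t_+^r$. A
network is a composition
\[
 \Phi=T_L\circ\boldsymbol\sigma_{L-1}\circ T_{L-1}\circ\dots\circ
 \boldsymbol\sigma_1\circ T_1 ,
\]
where the $T_l$ are affine and each $\boldsymbol\sigma_l$ applies either
$\rho_r$ or the identity to each coordinate. Its \emph{weights} are the nonzero
entries of the matrices of the $T_l$. We write $\repu^r_n$ for the set of
functions $\R^d\to\R$ realized with at most $n$ weights, and
$\relu_n:=\repu^1_n$. Neither the depth nor the size of the parameters is
restricted.

\subsection{Approximation Classes}\label{sec:app}
Fix $r\in\N$ and put
\[
 E_n(f):=\inf_{\Phi\in\repu^r_n}\|f-\Phi\|_{L^p(\Omega)} .
\]
For $\gamma>0$ and $0<q\le\infty$, the class
$A^\gamma_q=A^\gamma_q(L^p(\Omega),\repu^r)$ is the linear space of functions
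for which
\[
 \|f\|_{A^\gamma_q}:=\|f\|_{L^p(\Omega)}
 +\big\|(2^{m\gamma}E_{2^m}(f))_{m\ge0}\big\|_{\ell^q}<\infty .
\]

\subsection{Main Result}\label{sec:main}
Let $j_n:=\lceil(2/d)\log n\rceil$, so that level $j_n$ contains about $n^2$
wavelets. The \emph{price} of a wavelet of level $j$ at budget $n$ is
\begin{equation}\label{eq:price}
 \pi_n(j):=\min\Big\{1,\ \frac{1+(j-j_n)_+}{n}\Big\}.
\end{equation}
The interpretation is as follows. A network with $n$ weights can read about $n$
bits from each weight, and locating a term of level $j$ takes about
$1+(j-j_n)_+$ bits. When this exceeds $n$, it is cheaper to store the location
in real parameters of its own.

Let $\seq$ be the approximation class, in $\ell^p$, of the sequences whose
support has total price at most $n$. Theorem \ref{thm:main} states the
following for $L^p$-normalized wavelet series and every $r\ge1$.
\begin{itemize}
\item If $p<\infty$, or if $p=\infty$ and $\gamma>2$, every series with
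coefficients in $\seq$ belongs to $A^\gamma_q$.
\item For all $p,q,\gamma$, a series with random signs and randomly permuted
levels belongs to $A^\gamma_q$ with probability one if its coefficients are in
$\seq$, and with probability zero otherwise.
\end{itemize}
The wavelet norms of Besov spaces, of their variants with generalized
smoothness, and of real interpolation spaces between them are invariant under
these operations. No space with this invariance can go beyond $\seq$.

Theorem \ref{thm:besov} gives the resulting order of the worst-case error on
Besov balls. Table \ref{tab} lists special cases. Like those of \cite{Siegel},
our networks may have depth proportional to $n$. The networks in \cite{AN} are
much shallower.

\begin{table}[ht]
\centering\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{llll}
\toprule
Smoothness & Conditions & Error & Reference\\
\midrule
$\alpha/d\ge s$ & $q\le\tau$, $p>1$, $r\ge2$ & $\lesssim n^{-\alpha/d}$ & \cite{AN}\\
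$\alpha/d\ge s$ & $q\le\tau$, $p>1$, $r=1$ & $\lesssim n^{-\bar\alpha/d}$, $\bar\alpha<\alpha$ & \cite{AN}\\
$\alpha/d>s$ fixed & $p,\tau,q\ge1$ & $\sim n^{-2\alpha/d}$ & \cite{Siegel}\\
\midrule
$\alpha/d=s+\delta$ & $q\le\tau$, uniformly in $0\le\delta\le\delta_0$ & $\sim(n+\delta n^2)^{-\alpha/d}$ & this work\\
$\alpha/d=s$, log order $b$ & $q\le\tau$, $0\le b\le s$ & $\sim n^{-s-b}$ & this work\\
$\alpha/d=s$, log order $b$ & $q\le\tau$, $b>s$ & $\sim n^{-2s}(\log 2n)^{s-b}$ & this work\\
$\alpha/d=s$ & $\tau<q<p$ & $\sim n^{-(1/q-1/p)}$ & this work\\
\bottomrule
\end{tabular}
\caption{Worst-case errors on Besov balls, with $s=1/\tau-1/p$. The last four
rows hold for all $r\ge1$ and $0<\tau<p\le\infty$, with $q\le1$ if $p=\infty$.}
\label{tab}
\end{table}

\section{Preliminaries on Rectifier Networks}\label{sec:prelim}
We use the following standard facts without further comment.

\begin{lemma}[NN Calculus \cite{GKNV,Y17}]\label{lem:calc}\leavevmode
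\begin{enumerate}[label=(\roman*)]
\item A composition, or a scalar-valued sum, of networks with
$n_1,\dots,n_k\ge1$ weights needs $O(\sum n_i)$ weights. The same holds for
running a bounded number of networks with boundedly many outputs in parallel.
\item For every multi-index $\nu$ and $K\in\N$ there is a ReLU network $m_\nu$
with $O(K)$ weights such that $|m_\nu(z)-z^\nu|\le2^{-K}$ on $[0,1]^d$. We take
$m_0=1$.
\item A function on a finite subset of $\R$ that changes its value at most $k$
times is the restriction of a ReLU network with $O(k)$ weights.
\end{enumerate}
\end{lemma}

ReLU networks can also branch. For $|t|\ge\varepsilon$, $\beta\in\{0,1\}$ and
$|y|\le H$ we have
\begin{equation}\label{eq:branch}
 \one_{t>0}=\frac{\rho_1(t)-\rho_1(t-\varepsilon)}{\varepsilon},\qquad
 \beta y=\rho_1\big(y-H(1-\beta)\big)-\rho_1\big(-y-H(1-\beta)\big).
\end{equation}
The number of weights does not depend on $\varepsilon$ or $H$.

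The inverse estimate uses a single property of networks, which we prove by the
method of Goldberg and Jerrum \cite{GJ}.

\begin{lemma}[Sign Patterns]\label{lem:signs}
Let $x_1,\dots,x_M\in\R^d$ and $y_1,\dots,y_M\in\R$. As $\Phi$ ranges over
$\repu^r_n$, the vector $(\sgn(\Phi(x_i)-y_i))_{i\le M}$ takes at most
$2^{Cn(n+\log M)}$ values.
\end{lemma}

\begin{proof}
After deleting neurons without outgoing weights, at most $n$ hidden neurons
remain. Hence there are at most $2^{Cn\log 2n}$ underlying graphs with a choice
of activations, and each has at most $2n+1$ parameters including biases. Fix
one of them.

Fix also $x_i$, and prescribe for each rectifier whether it acts as $0$ or as
$t^r$. Then all neuron inputs and $\Phi(x_i)-y_i$ become polynomials in the
parameters, of degree at most $(r+1)^{n+1}$. The signs of these at most
$M(n+1)2^n$ polynomials determine the vector in question. By Warren's theorem,
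in the form given in \cite{GJ}, $m\ge k$ polynomials of degree at most $D$ in
$k$ variables have at most $(8eDm/k)^k$ sign patterns in $\{-1,0,1\}^m$. This
gives the bound.
\end{proof}

It is convenient to ignore a thin neighborhood of a grid. Fix a cube
$Q_0=k_0+[0,2^l)^d$, with $k_0\in\Z^d$ and $l\in\N$, whose interior contains
$\overline\Omega$. Let $Q_{J,\varepsilon}$ be the set of points of $Q_0$ all of
whose coordinates have distance at least $\varepsilon$ from $2^{-J}\Z$. Put
\[
 E^*_n(f):=\inf_{J\in\N}\ \sup_{\varepsilon>0}\ \inf_{\Phi\in\relu_n}
 \|f-\Phi\|_{L^p(Q_{J,\varepsilon})}.
\]
Then $E_n^*(f)\le\|f\|_{L^p(Q_0)}$, and
$E^*_{C\sum n_i}(\sum f_i)^{\bar p}\le\sum E^*_{n_i}(f_i)^{\bar p}$ for finite
sums. The use of medians in the next proof is due to \cite{LSYZ}; see also
\cite{Nagler}.

\begin{lemma}[Removing the Grid]\label{lem:grid}
Let $f\in L^p(Q_0)$. If $p=\infty$, assume that $f$ is continuous near
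$\overline\Omega$. Then $E_{Cn}(f)\le E_n^*(f)$ for every $r\ge1$.
\end{lemma}

\begin{proof}
Let $r=1$ and $t>E_n^*(f)$. Choose $J$ and networks
$\Phi_\varepsilon\in\relu_n$ with error less than $t$ on $Q_{J,\varepsilon}$.

If $p<\infty$, truncate $\Phi_\varepsilon$ to $[-H,H]$, at a cost of $O(1)$
weights. The pointwise error is then at most
$|f-\Phi_\varepsilon|+(|f|-H)_+$ on $Q_{J,\varepsilon}$, and at most $|f|+H$
elsewhere. Let $\varepsilon\to0$ and then $H\to\infty$.

If $p=\infty$, take the median of the values of $\Phi_\varepsilon$ at the
points $x+2i\varepsilon(1,\dots,1)$, $0\le i\le2d$. This costs $O(n)$ weights.
For small $\varepsilon$, each coordinate is closer than $\varepsilon$ to
$2^{-J}\Z$ for at most one $i$. So for $x\in\Omega$ at least $d+1$ of the
points lie in $Q_{J,\varepsilon}$. By uniform continuity, the median has error
at most $t+o(1)$ as $\varepsilon\to0$.

For $r\ge2$, the divided differences $\Delta_h^{r-1}\rho_r/(r!\,h^{r-1})$
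converge uniformly to $\rho_1$ as $h\to0$. Hence every element of $\relu_n$ is
a uniform limit on $\Omega$ of elements of $\repu^r_{r^2n}$.
\end{proof}

\section{Besov Spaces and Priced Wavelet Systems}\label{sec:wav}

\subsection{Besov Spaces}
Let $0<\tau<p$ and $s:=1/\tau-1/p$. Fix $V\ge1$ and an integer $R>ds+\log V$.
A sequence $v=(v_j)_{j\ge0}$ is \emph{admissible} if $v_0=1$ and
$v_j\le v_{j+1}\le Vv_j$. With the modulus of smoothness
$\omega_R(f,t)_\tau:=\sup_{|h|\le t}\|\Delta_h^Rf\|_{L^\tau(\R^d)}$, define
\[
 \|f\|_{B^{(v)}_q(L^\tau)}:=\|f\|_{L^\tau(\R^d)}
 +\big\|\big(2^{jds}v_j\,\omega_R(f,2^{-j})_\tau\big)_{j\ge0}\big\|_{\ell^q}.
\]
Thus $v$ measures the smoothness in excess of the critical line. The choice
$v_j=2^{jd\delta}$ gives $B^\alpha_q(L^\tau)$ with $\alpha/d=s+\delta$. The
choice $v_j=(1+j)^b$ gives critical smoothness with logarithmic order $b$. All
constants below depend on $v$ only through $V$.

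We approximate the restrictions of these functions to $\Omega$. For classical
smoothness on a bounded Lipschitz domain, the restrictions form the usual space
$B^\alpha_q(L^\tau(\Omega))$; see \cite{DS} and the extension theorem recalled
in \cite{AN}.

\subsection{Wavelets}
Let $\{\psi^e\}$ be a finite family of bounded measurable \emph{generators},
supported in $[-R_0,R_0]^d$ with $R_0\in\N$, none of which vanishes almost
everywhere. For $\lambda=(e,j,k)$ with $j\ge0$ and $k\in\Z^d$, put
\[
 |\lambda|:=j,\qquad \psi_\lambda:=2^{jd/p}\psi^e(2^j\cdot-k),\qquad
 S_\lambda:=2^{-j}\big(k+[-R_0,R_0]^d\big).
\]
Let $\nabla_j$ be the set of $\lambda$ of level $j$ with
$S_\lambda\cap\Omega\neq\emptyset$, and let $\nabla:=\bigcup_j\nabla_j$. We
take $Q_0$ large enough to contain all these $S_\lambda$.

We have $\#\nabla_j\sim2^{jd}$, and each point lies in $O(1)$ of the cubes
$S_\lambda$ of a given level. Since $\partial\Omega$ is a compact null set, the
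proportion of $\lambda\in\nabla_j$ with $S_\lambda\not\subset\Omega$ tends to
zero as $j\to\infty$. For a real sequence $c=(c_\lambda)_{\lambda\in\nabla}$
we write
\[
 f_c:=\sum_{j\ge0}\sum_{\lambda\in\nabla_j}c_\lambda\psi_\lambda .
\]

\begin{assumption}[Generators]
Where indicated, we impose the following conditions.
\begin{enumerate}
\item[(P)] Each $\psi^e$ is a polynomial on every dyadic cube of level one.
\item[(C)] If $p=\infty$, each $\psi^e$ is continuous.
\end{enumerate}
\end{assumption}

The continuous tensor product spline wavelets of \cite{CDF}, which are used in
\cite{AN}, satisfy both conditions. When they form a basis of $L^p(\R^d)$,
every $f\in L^p(\Omega)$ is of the form $f_c$ up to finitely many scaling
functions. We shall not need any basis property.

\begin{definition}[Shuffles]
A \emph{shuffle} $\sigma=(\epsilon,\varpi)$ consists of signs
$\epsilon_\lambda\in\{\pm1\}$ and a permutation $\varpi$ of $\nabla$ that
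preserves every $\nabla_j$. We put
\[
 f_c^\sigma:=\sum_{j\ge0}\sum_{\lambda\in\nabla_j}
 \epsilon_\lambda c_\lambda\psi_{\varpi(\lambda)} .
\]
In a \emph{random shuffle}, all signs and all permutations
$\varpi|_{\nabla_j}$ are independent and uniformly distributed.
\end{definition}

Besov norms are related to
$\|c\|_{b^{(v)}}:=\|(v_j\|c\|_{\ell^\tau(\nabla_j)})_{j\ge0}\|_{\ell^q}$ in the
usual way.

\begin{lemma}[Decomposition]\label{lem:dec}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let the domain be an open cube $\Omega'$ with integer vertices, and let
the generators be $z^\nu\one_{[0,1)^d}(z)$, $\nu\in\{0,\dots,R-1\}^d$. For
$f\in B^{(v)}_q(L^\tau)$ we have $f\one_{\Omega'}=f_c$ in $L^\tau$, with
$\|c\|_{b^{(v)}}\lesssim\|f\|_{B^{(v)}_q(L^\tau)}$.
\item If the generators are $C^\infty$ and $c$ has finite support, then
$\|f_c\|_{B^{(v)}_q(L^\tau)}\lesssim\|c\|_{b^{(v)}}$.
\end{enumerate}
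\end{lemma}

\begin{proof}
(i) By Whitney's estimate, valid for all $\tau>0$ \cite{DP}, there are
piecewise polynomials $g_j$ of coordinate degree less than $R$ on the dyadic
cubes of level $j$ with
$\|f-g_j\|_{L^\tau(\Omega')}\lesssim\omega_R(f,2^{-j})_\tau$. Put $g_{-1}:=0$
and expand $g_j-g_{j-1}$ on level $j$. Equivalence of quasi-norms on
polynomials gives
$\|c\|_{\ell^\tau(\nabla_j)}\lesssim2^{jds}\|g_j-g_{j-1}\|_{L^\tau(\Omega')}$,
and (i) follows.

(ii) Let $g_j$ now be the part of $f_c$ of level $j$. By bounded overlap,
\[
 \|g_j\|_{L^\tau}\lesssim2^{-jds}\|c\|_{\ell^\tau(\nabla_j)},\qquad
 \omega_R(g_j,2^{-i})_\tau\lesssim
 \min\{1,2^{(j-i)R}\}\,2^{-jds}\|c\|_{\ell^\tau(\nabla_j)}.
\]
Hence $2^{ids}v_i\,\omega_R(g_j,2^{-i})_\tau\lesssim
2^{-\kappa|i-j|}v_j\|c\|_{\ell^\tau(\nabla_j)}$ with
$\kappa=\min\{ds,R-ds-\log V\}>0$. Apply Hardy's inequality.
\end{proof}

\subsection{Priced Approximation}
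The price of an index or of a dyadic cube is the price \eqref{eq:price} of its
level. The price of a set is the sum of the prices of its elements. For
$n\le N$,
\begin{equation}\label{eq:pi}
 \frac1n\le\pi_n(j)\le\pi_n(j+1)\le2\pi_n(j),\qquad
 \pi_N\le\pi_n\lesssim\frac Nn\Big(1+\log\frac Nn\Big)\pi_N .
\end{equation}
The last bound follows from $1+(j-j_n)_+\le(1+j_N-j_n)(1+(j-j_N)_+)$. Note also
that all levels up to $j_n$ together have price $O(n)$.

\begin{definition}[The Space $\seq$]
Put
$e_n(c):=\inf\{\|c\|_{\ell^p(\nabla\setminus\Lambda)}:\ \pi_n(\Lambda)\le n\}$.
The space $\seq$ consists of the sequences with
\[
 \|c\|_{\seq}:=\|c\|_{\ell^p}
 +\big\|(2^{m\gamma}e_{2^m}(c))_{m\ge0}\big\|_{\ell^q}<\infty .
\]
\end{definition}

We need a description of $\seq$ by thresholding. Put
\[
 h_n:=(\pi_n/n)^{1/p},\quad
 \Lambda_n(t):=\{\lambda:|c_\lambda|>t\,h_n(\lambda)\},\quad
 t_n(c):=\inf\{t\ge0:\pi_n(\Lambda_n(t))\le n\}.
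\]
Here $h_n=1$ if $p=\infty$. By monotone convergence the infimum is attained
when it is finite.

A null sequence $(\theta_m)_{m\ge0}$ is a \emph{threshold sequence} for $c$,
with constant $C_0$, if $\theta_0\ge\|c\|_{\ell^\infty}$ and
$\pi_{2^m}(\Lambda_{2^m}(\theta_m))\le C_02^m$ for all $m$. We then put
\[
 \Gamma_m:=\bigcup_{i\le m}\Lambda_{2^i}(\theta_i),\qquad
 \Delta_m:=\Gamma_{m+1}\setminus\Gamma_m .
\]
Since $\Gamma_0=\emptyset$ and $\theta_m\to0$, the blocks $\Delta_m$ partition
$\supp c$. By \eqref{eq:pi},
\begin{equation}\label{eq:blocks}
 \pi_{2^m}(\Delta_m)\lesssim2^m,\qquad
 |c_\lambda|\le\theta_mh_{2^m}(\lambda)\quad\text{for }\lambda\notin\Gamma_m .
\end{equation}

\begin{lemma}[Thresholding]\label{lem:thr}
Let $\theta_0:=\|c\|_{\ell^\infty}$ and $\theta_m:=t_{2^m}(c)$ for $m\ge1$.
Then $\|c\|_{\seq}\sim\|(2^{m\gamma}\theta_m)_{m\ge0}\|_{\ell^q}$.
\end{lemma}

\begin{proof}
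For $p=\infty$ we have $t_n=e_n$. Let $p<\infty$. If $\pi_n(\Lambda)\le n$,
then
\[
 \pi_{2n}(\Lambda_{2n}(t))\le
 n+2nt^{-p}\|c\|^p_{\ell^p(\nabla\setminus\Lambda)} .
\]
So $t_{2n}(c)\le2^{1/p}e_n(c)$, which gives one inequality.

For the other we may assume that $\theta_m\to0$, so that $(\theta_m)$ is a
threshold sequence with $C_0=1$. Then $\pi_{2^{m+1}}(\Gamma_m)\le2^{m+1}$, and
\eqref{eq:blocks} gives
\[
 e_{2^{m+1}}(c)^p\le\|c\|^p_{\ell^p(\nabla\setminus\Gamma_m)}
 \lesssim\sum_{i\ge m}\theta_i^p .
\]
The case $m=0$ also bounds $\|c\|_{\ell^p}$. Apply Hardy's inequality.
\end{proof}

\section{Optimal Embeddings of Smoothness Classes}\label{sec:opt}
We first show that a piecewise polynomial of price $O(n)$ can be emulated with
$O(n)$ weights. It may involve about $n$ different levels, so the levels cannot
be decoded separately. Instead, the network selects a short program according
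to the location of its input and then executes it.

\begin{lemma}[Piecewise Polynomial Complexity]\label{lem:emul}
Let $\mc Q$ be a family of dyadic cubes in $Q_0$, of nonnegative levels, with
$\pi_n(\mc Q)\le C_0n$. Let $0<a_j\le a_{j+1}\le C_0a_j$, and write
$a_Q:=a_{j(Q)}$. Let $P_Q$ be polynomials of degree at most $C_0$ with
$\|P_Q\|_{L^\infty(Q)}\le a_Q$. Then there is $J$ such that, for all $K\in\N$
and $\varepsilon>0$, some $\Phi\in\relu_{CnK^2}$ satisfies
\[
 \Big|\sum_{Q\in\mc Q}P_Q\one_Q-\Phi\Big|\lesssim
 2^{-K}\max_{Q\in\mc Q}a_Q\one_Q\qquad\text{on }Q_{J,\varepsilon}.
\]
\end{lemma}

\begin{proof}
Rounding up and doubling $C_0$, we may assume that the $a_j$ are powers of two.
We regard $Q_0$ as the root, of level $-l$, of the tree obtained by repeated
bisection, and put $a_j:=a_0$ for $j<0$. Let $J$ exceed $j_n+n$ and all levels
in the finite family $\mc Q$.

\emph{Step 1: quantization.}
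For $Q\in\mc Q$ let $F_Q$ be the sum of the $P_{Q'}$ with $Q'\in\mc Q$ and
$Q'\supseteq Q$. By Markov's inequality for polynomials, the gradient of $F_Q$
on $Q$ is bounded by $C\sum_{j\le j(Q)}2^ja_j\lesssim2^{j(Q)}a_Q$. Hence
\[
 F_Q(x)=F_Q(x_Q)+a_QY_Q(z_Q(x)),\qquad z_Q(x):=2^{j(Q)}(x-x_Q),
\]
where $Y_Q$ is a polynomial with coefficients $O(1)$. Round these coefficients
to $2^{-K}\Z$ and replace $z^\nu$ by $m_\nu(z)$. The resulting function
$\tilde Y_Q$ is within $O(2^{-K})$ of $Y_Q$ on $[0,1]^d$.

Going from coarse to fine cubes, choose $w_Q\in2^{-K}\Z$ such that
\[
 \Big|F_Q(x_Q)-\sum_{Q'\in\mc Q,\ Q'\supseteq Q}a_{Q'}w_{Q'}\Big|\le2^{-K}a_Q .
\]
If $Q^+$ is the smallest cube of $\mc Q$ that strictly contains $Q$, the
gradient bound gives $|F_Q(x_Q)-F_{Q^+}(x_{Q^+})|\lesssim a_Q$. If there is no
such cube, then $|F_Q(x_Q)|\le a_Q$. In both cases $w_Q=O(1)$.

It now suffices to realize, on $Q_{J,\varepsilon}$, the function
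\begin{equation}\label{eq:target}
 \Phi(x)=\sum_{Q'\in\mc Q,\ Q'\ni x}a_{Q'}w_{Q'}+a_Q\tilde Y_Q(z_Q(x)),
\end{equation}
where $Q$ is the smallest cube of $\mc Q$ containing $x$, and $\Phi(x)=0$ if
there is none.

\emph{Step 2: instructions.}
We use registers $z\in\R^d$ and $y_1,y_2,y_3\in\R$. The computation is
\emph{located at} a cube $Q$ if $z=z_Q(x)$ and if $a_Qy_1$ and $a_Qy_2$ are the
current values of the two terms in \eqref{eq:target}. It starts at $Q_0$ with
$y_1=y_2=y_3=0$. Moving from one cube to another is an affine map of the
registers. For moves between a parent and a child only $O(1)$ different maps
occur, because $a_{j+1}/a_j$ takes $O(1)$ values.

Put $\beta:=\one_{[0,1)^d}(z)$. To \emph{process} $Q\in\mc Q$ means to execute,
while located at $Q$,
\[
 y_1\gets y_1+\beta w_Q,\qquad y_2\gets y_2+\beta(\tilde Y_Q(z)-y_2).
\]
By Horner's scheme for the binary digits of the coefficients, this takes $O(K)$
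instructions from the list
\[
 y_3\gets0,\quad y_3\gets2y_3,\quad y_3\gets y_3\pm2^{-K}m_\nu(z),\quad
 y_1\gets y_1+\beta y_3,\quad y_2\gets y_2+\beta(y_3-y_2).
\]
Together with the parent--child moves and the identity, these form an alphabet
of $S=O(1)$ instructions. For $x\in Q_{J,\varepsilon}$ the coordinates of $z$
stay at distance at least $2^{-l}\varepsilon$ from $0$ and $1$. The registers
are bounded during the finitely many programs used below. So by
\eqref{eq:branch} each instruction is realized exactly with $O(K)$ weights.

Suppose a program processes no cube twice, and processes all cubes of $\mc Q$
containing $x$ in order of increasing level. Then $\Phi(x)=a_Q(y_1+y_2)$ at its
final location $Q$, since cubes not containing $x$ have no effect.

\emph{Step 3: selecting a program.}
Call a cube \emph{shallow} if its level is less than $j_n+n$. Let $T$ consist
of $Q_0$, the shallow cubes of $\mc Q$, and all their ancestors. This tree has
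height $O(n)$, and
\[
 \#T\le C2^{dj_n}+\sum_{Q\in\mc Q\text{ shallow}}(j(Q)-j_n)_+
 \le Cn^2+n\,\pi_n(\mc Q)\lesssim n^2 .
\]
Number the children of every cube by $0,\dots,2^d-1$ in the standard way. List
$T$ in depth-first preorder as $Q^1,Q^2,\dots$, and cut the list into $O(n)$
consecutive pieces of length at most $n$. A \emph{page} is such a piece
together with all ancestors of its members. An ancestor outside the piece is an
ancestor of its first member. So each page is a rooted subtree with $O(n)$
nodes.

Let $\zeta(Q)\in[0,1)$ be the number whose digits in base $2^d$ are the child
numbers on the path from $Q_0$ to $Q$. Let $\zeta(x)$ be this number for the
cube of level $j_n+n$ that contains $x$. On $Q_{J,\varepsilon}$, successive
bisection computes $\zeta(x)$ with $O(n)$ weights.

The sequence $\zeta(Q^i)$ is nondecreasing. Let $i(x)$ be the last $i$ with
$\zeta(Q^i)\le\zeta(x)$. If $x\in Q^k$, then $\zeta(Q^k)\le\zeta(x)$, while
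every later node that is not a descendant of $Q^k$ has $\zeta>\zeta(x)$. Hence
$Q^{i(x)}\subseteq Q^k$. The page whose piece contains $Q^{i(x)}$ therefore
contains every cube of $T$ that contains $x$.

The program of a page walks around it depth first, processes each cube of
$\mc Q$ at the first visit, and returns to $Q_0$. Pad all these programs to a
common length $O(nK)$. Encode a program $i_1i_2\dots$, with
$i_k\in\{0,\dots,S-1\}$, by the number $W=\sum_ki_kS^{-k}$. The code of the
page selected by $x$ is a function of $\zeta(x)$ that changes its value $O(n)$
times. It is thus computed with $O(n)$ weights.

\emph{Step 4: execution.}
One round computes $i=\lfloor SW\rfloor$, replaces $W$ by $SW-i$, applies all
$S$ instructions in parallel, and keeps the result of the $i$th. Only finitely
many values of $W$ occur. So by Lemma \ref{lem:calc} and \eqref{eq:branch}, a
round costs $O(K)$ weights. After $O(nK)$ rounds all shallow cubes of $\mc Q$
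containing $x$ have been processed in the right order.

The remaining cubes of $\mc Q$ have price one, so there are at most $C_0n$ of
them. We visit and process all of them in order of increasing level, by a fixed
sequence of affine moves and instructions. This costs $O(K^2)$ weights per
cube. In total we have used $O(nK^2)$ weights.
\end{proof}

\begin{lemma}[Wavelet Sums]\label{lem:sums}
Assume (P).
\begin{enumerate}[label=(\roman*)]
\item If $\pi_n(\supp c)\le C_0n$ and $|c_\lambda|\le t\,h_n(\lambda)$ for all
$\lambda$, then $E^*_{CnK^2}(f_c)\lesssim2^{-K}t$ for all $K\in\N$. If
$p<\infty$, then also $\|\sum|c_\lambda\psi_\lambda|\|_{L^p}\lesssim t$.
\item If $p=\infty$, $\|c\|_{\ell^\infty}\le t$ and
$\sum\pi_n(\lambda)|c_\lambda|\le nt$, then $E^*_{Cn}(f_c)\lesssim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\psi_\lambda$ is a sum of $O(1)$ polynomial pieces on dyadic cubes of
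level $|\lambda|+1$, and each cube receives $O(1)$ such pieces. So we can write
$f_c=\sum_{Q\in\mc Q}P_Q\one_Q$.

(i) By \eqref{eq:pi}, Lemma \ref{lem:emul} applies with
$a_j:=Ct\,2^{jd/p}h_n(j)$. For $p=\infty$ this proves the claim. For $p<\infty$
the $a_j$ grow geometrically, so
$\sum|c_\lambda\psi_\lambda|\lesssim\sum a_Q\one_Q\lesssim\max a_Q\one_Q$. Both
claims follow from
\[
 \big\|\max_Qa_Q\one_Q\big\|_{L^p}^p\le\sum_Qa_Q^p\,2^{-dj(Q)}
 \lesssim t^p\,\pi_n(\mc Q)/n\lesssim t^p .
\]

(ii) Since $c\in\ell^1$, we may assume that $c$ has finite support. Give each
dyadic cube in $Q_0$ of nonnegative level the mass
$\mu_Q:=\|P_Q\|_{L^\infty(Q)}$, with $P_Q=0$ for $Q\notin\mc Q$. For some
$t'=Ct$ we have $\mu_Q\le t'$ and $\sum\pi_n(Q)\mu_Q\le nt'$.

A \emph{chain} is a sequence of cubes, each a child of the preceding one. Going
from fine to coarse levels, mark $Q$ if some chain that starts at $Q$ and
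continues through unmarked cubes has total mass greater than $t'$. Such chains
for different marked cubes are disjoint. Since prices are nondecreasing in the
level, the marked cubes have total price at most $n$. Moreover, every chain of
unmarked cubes has mass at most $t'$.

For marked $Q$, let $\tilde P_Q$ be the sum of $P_Q$ and of the polynomials of
the consecutive unmarked ancestors directly above $Q$. Then
$\|\tilde P_Q\|_{L^\infty(Q)}\le2t'$. At a point $x$, the difference
$f_c-\sum_{Q\text{ marked}}\tilde P_Q\one_Q$ involves only the cubes containing
$x$ below the last marked one, or all of them if none is marked. So it is at
most $t'$ in absolute value. Apply Lemma \ref{lem:emul} to the marked cubes,
with $a_j=2t'$ and $K=1$.
\end{proof}

We now emulate each block with its own accuracy. This is what removes the
logarithmic loss for ReLU networks.

\begin{lemma}[Direct Estimates]\label{lem:direct}
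Assume (P). Let $(\theta_m)$ be a threshold sequence for $c$, let $\kappa\in\N$,
and let $\sigma$ be any shuffle. Put
$f_M:=\sum_{\lambda\in\Gamma_M}\epsilon_\lambda c_\lambda\psi_{\varpi(\lambda)}$.
Then
\begin{equation}\label{eq:head}
 E^*_{C2^M}(f_M)^{\bar p}\lesssim
 \sum_{m<M}\big(2^{-\kappa(M-m)}\theta_m\big)^{\bar p}.
\end{equation}
If $p<\infty$ and $\sum\theta_m^{\bar p}<\infty$, then $f_c^\sigma$ converges
unconditionally in $L^p(Q_0)$ and
\begin{equation}\label{eq:tail}
 \|f_c^\sigma-f_M\|_{L^p(Q_0)}^{\bar p}\lesssim\sum_{m\ge M}\theta_m^{\bar p}.
\end{equation}
\end{lemma}

\begin{proof}
Shuffles preserve prices. By \eqref{eq:blocks}, Lemma \ref{lem:sums}(i) applies
to the shuffled block $\Delta_m$ with $n=2^m$ and $t=\theta_m$. For $m<M$ take
$K=\kappa(M-m)$. Since $\sum_{m<M}2^m(M-m)^2\lesssim2^M$, summation gives
\eqref{eq:head}. The last claim of Lemma \ref{lem:sums}(i) gives the rest.
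\end{proof}

The next lemma shows that the prices cannot be lowered. We hide each large
coefficient among a number of decoys determined by its price. A good network
would reveal most of the hiding places, and Lemma \ref{lem:signs} does not
allow this. Neither (P) nor (C) is needed.

\begin{lemma}[Inverse Estimate]\label{lem:inverse}
There are $\eta>0$ and a power of two $A$ with the following property. Let
$\sigma$ be a random shuffle, and suppose that $f_c^\sigma$ converges in
$L^p(\Omega)$ almost surely. Then, for every $n\in\N$,
\[
 \Prob\big(E_n(f_c^\sigma)\ge\eta\,t_{An}(c)\big)\ge\tfrac9{10}.
\]
\end{lemma}

\begin{proof}
We choose, in this order, a large integer $D\ge10$, a large power of two $A_2$,
a small $\eta>0$, and a large power of two $A_1\ge D$. Put $A:=A_1A_2$,
$N:=A_1n$ and $f:=f_c^\sigma$. It suffices to show that
$\Prob(E_n(f)<\eta t)\le1/10$ whenever $0<t<t_{An}(c)$.

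\emph{Step 1: large coefficients.}
We have $\pi_N(\Lambda_{An}(t))\ge\pi_{An}(\Lambda_{An}(t))>A_2N$. The levels
below $j_N+D$ have total $\pi_N$-price at most $C_DN$. Take $A_2\ge C_D+1$.
Then $\Lambda_{An}(t)$ contains a set $I$, of levels at least $j_N+D$, with
$N\le\pi_N(I)\le2N$. By \eqref{eq:pi} there is $c_1=c_1(A_2)>0$ such that
\[
 |c_i|\ge c_1t\,h_N(i)\qquad(i\in I).
\]
To an index $\lambda$ of level at least $j_N+D$ we assign the \emph{load}
$b_\lambda:=\lfloor N\pi_N(\lambda)/2\rfloor\ge5$. The load of a set is the sum
of the loads of its elements. Let $B$ be the load of $I$. Then $B\ge N^2/3$ and
$\#I\le2N^2$.

\emph{Step 2: decoys.}
For $j\ge j_N+D$, since $\#\nabla_j\gtrsim N^22^{j-j_N}$,
\begin{equation}\label{eq:density}
 \sum_{i\in I\cap\nabla_j}2^{b_i}\le2N^2\,2^{(1+j-j_N)/2}
 \le C\,2^{-(j-j_N)/2}\,\#\nabla_j .
\end{equation}
For large $D$ this is at most $\#\nabla_j/4$. Put
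$\varsigma_\lambda:=\epsilon_\lambda$ if $c_\lambda\ge0$, and
$\varsigma_\lambda:=-\epsilon_\lambda$ otherwise. By Chebyshev's inequality,
each of the two signs occurs at least $\#\nabla_j/4$ times on every level
$j\ge j_N+D$, except with probability
$\sum_{j\ge j_N+D}4/\#\nabla_j\le1/100$. From now on we condition on signs with
this property.

We can then fix disjoint groups $G_i\subset\nabla_{|i|}$, $i\in I$, such that
$i\in G_i$, $\#G_i=2^{b_i}$, and $\varsigma_\mu=-\varsigma_i$ for all
$\mu\in G_i\setminus\{i\}$. Put $Z_i:=\varpi(G_i)$ and $Z:=\bigcup_iZ_i$. Write
\[
 f=g+\sum_{i\in I}\sum_{\mu\in G_i}\epsilon_\mu c_\mu\psi_{\varpi(\mu)} .
\]
The function $g$ depends only on the values of $\varpi$ outside the groups. We
fix a jointly measurable representative of $g$, and use this formula to define
$f$ pointwise on $\Omega$.

\emph{Step 3: test points.}
There is $\kappa_0>0$ such that each set
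$U_\lambda:=\{|\psi_\lambda|\ge\kappa_02^{|\lambda|d/p}\}$ has measure at least
$\kappa_02^{-|\lambda|d}$. Choose points $x_\lambda\in U_\lambda$,
$\lambda\in\nabla$, uniformly and independently of each other and of $\sigma$.
Call $\lambda\in Z$ \emph{clean} if $x_\lambda$ lies in
\[
 U'_\lambda:=(U_\lambda\cap\Omega)\setminus
 \bigcup_{\lambda'\in Z\setminus\{\lambda\}}S_{\lambda'} .
\]
The sets $U'_\lambda$, $\lambda\in Z$, are disjoint.

Condition on $\varpi(i)$ and $x_{\varpi(i)}$. Any other group member of level
$j$ is then placed uniformly among at least $\#\nabla_j-1$ positions, and only
$O(1)$ of them cover $x_{\varpi(i)}$. By \eqref{eq:density},
\[
 \Prob(\varpi(i)\text{ is not clean})\le
 \Prob(S_{\varpi(i)}\not\subset\Omega)+C2^{-D/2}\le1/100
\]
for large $D$. By Markov's inequality, except with probability $4/100$, the
indices $\varpi(i)$, $i\in I$, that are not clean have load at most $B/4$.

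\emph{Step 4: decoding.}
For a network $\Phi$, let $\mc L(\Phi)$ be the set of clean $\lambda\in Z_i$,
$i\in I$, such that
\begin{equation}\label{eq:test}
 \varsigma_i\,\frac{\Phi(x_\lambda)-g(x_\lambda)}{\psi_\lambda(x_\lambda)}
 >\tfrac12c_1t\,h_N(\lambda).
\end{equation}
With $f$ in place of $\Phi$, the left side equals $|c_i|$ if
$\lambda=\varpi(i)$, and is nonpositive otherwise. Call a clean $\lambda$
\emph{wrong} if the test gives different answers for $\Phi$ and $f$. In that
case
\[
 |f-\Phi|(x_\lambda)\ge
 \tfrac12\kappa_0c_1t\,h_N(\lambda)\,2^{|\lambda|d/p}.
\]

On the event $E_n(f)<\eta t$, choose $\Phi\in\repu^r_n$ with error less than
$\eta t$, as a function of $\sigma$ alone. For instance, take the first such
network in an enumeration of those with rational parameters. If $p=\infty$ and
$\eta\le\kappa_0c_1/2$, then almost surely no index is wrong. If $p<\infty$,
the expected load of the wrong indices, given $\sigma$, is at most
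\[
 C\sum_{\lambda\in Z}\frac{b_\lambda N}{\pi_N(\lambda)(c_1t)^p}
 \int_{U'_\lambda}|f-\Phi|^p\le CN^2(\eta/c_1)^p\le B/100
\]
for small $\eta$. So the wrong indices have load at most $B/4$, except with
probability $4/100$.

Outside the exceptional events, $E_n(f)<\eta t$ thus implies that some list
$\mc L=\mc L(\Phi)$ has load at most $5B/4$ and contains indices $\varpi(i)$,
$i\in I$, of total load at least $B/2$. Since all loads are at least five,
\begin{equation}\label{eq:list}
 \#\mc L\le B/4,\qquad X_{\mc L}:=\sum_{i\in I}b_i\one_{\varpi(i)\in\mc L}\ge B/2 .
\end{equation}

\emph{Step 5: counting.}
Condition on the sets $Z_i$, on $\varpi$ outside the groups, and on the test
points. This determines $g$, the clean indices and the tests \eqref{eq:test}.
Since $\#Z\le2N^22^{N/2}$, Lemma \ref{lem:signs} leaves at most $2^{CnN}$
possible lists $\mc L(\Phi)$.

The positions $\varpi(i)\in Z_i$ are still independent and uniform. For a fixed
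list with $\#\mc L\le B/4$, therefore,
\[
 \mathbb E\,2^{X_{\mc L}}\le\prod_{i\in I}\big(1+\#(\mc L\cap Z_i)\big)
 \le2^{\#\mc L}\le2^{B/4},
\]
so that $\Prob(X_{\mc L}\ge B/2)\le2^{-B/4}$. Hence \eqref{eq:list} holds for
some network with probability at most $2^{CnN-N^2/12}$. For large $A_1$ this is
at most $1/100$. The four exceptional probabilities add up to $1/10$.
\end{proof}

We can now prove the main theorem. The statement $f_c^\sigma\in A^\gamma_q$
includes convergence in $L^p(\Omega)$ of the series, summed level by level.

\begin{theorem}[Optimal Embedding and Zero--One Law]\label{thm:main}
Assume (P) and (C). Let $r\ge1$, $\gamma>0$ and $0<p,q\le\infty$.
\begin{enumerate}[label=(\roman*)]
\item Let $p<\infty$ or $\gamma>2$. For every $c\in\seq$ and every shuffle
$\sigma$,
\[
 \|f_c^\sigma\|_{A^\gamma_q(L^p(\Omega),\repu^r)}\lesssim\|c\|_{\seq}.
\]
\item For every sequence $c$ and a random shuffle $\sigma$,
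\[
 \Prob\big(f_c^\sigma\in A^\gamma_q(L^p(\Omega),\repu^r)\big)=
 \begin{cases}1,&c\in\seq,\\0,&c\notin\seq.\end{cases}
\]
\end{enumerate}
In particular, in the range of (i), $\seq$ is the largest set of sequences that
is invariant under shuffles and is mapped into $A^\gamma_q$ by $c\mapsto f_c$.
It does not depend on $r$.
\end{theorem}

\begin{proof}
For $c\in\seq$ we use the threshold sequence of Lemma \ref{lem:thr}, and we fix
$\kappa>\gamma$ in \eqref{eq:head}.

\emph{Part (i).}
For $p<\infty$, combine \eqref{eq:head}, \eqref{eq:tail}, Lemma \ref{lem:grid}
and Hardy's inequality. The case $M=0$ of \eqref{eq:tail} bounds the $L^p$
norm.

Let $p=\infty$ and $n=2^M$. By \eqref{eq:pi} and \eqref{eq:blocks},
\begin{equation}\label{eq:reprice}
 \pi_n(\Delta_m)\lesssim(1+m-M)\,4^{m-M}\,n\qquad(m\ge M).
\end{equation}
So Lemma \ref{lem:sums}(ii) applies to $f_c^\sigma-f_M$ with
$t=C\sum_{m\ge M}(1+m-M)4^{m-M}\theta_m$. For $\gamma>2$, the case $M=0$ shows
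that $\|c\|_{\ell^1}\lesssim\|c\|_{\seq}$. Hence the series converges uniformly
to a continuous function. We conclude by \eqref{eq:head}, Lemma \ref{lem:grid}
and Hardy's inequality, which applies because $\gamma>2$.

\emph{Part (ii) for $c\in\seq$.}
Only $p=\infty$ remains. Fix $n=2^M$. For $m\ge M$ put
\[
 J_m:=j_{2^m}+3(m-M)+D,\qquad
 \Delta'_m:=\{\lambda\in\Delta_m:|\lambda|>J_m\}.
\]
We have $\#\Delta_m\lesssim4^m$. So if the constant $D$ is large, the sets
$\Delta_m'$ together occupy at most half of each level. Say that
$\lambda\in\Delta'_m$ \emph{collides} if $S_{\varpi(\lambda)}$ meets
$S_{\varpi(\mu)}$ for some $\mu\in\Delta'_m$ with $|\mu|<|\lambda|$.

Reveal the positions of the elements of $\bigcup_m\Delta'_m$ one at a time, in
order of increasing level. Given the past, an element $\lambda\in\Delta_m'$ of
level $j$ is uniform among at least $\#\nabla_j/2$ positions. At most
$C4^m2^{d(j-J_m)}$ of them cause a collision. So $\lambda$ collides with
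conditional probability at most $C8^{-(m-M)}$.

Let $Y$ be the $\pi_n$-price of all colliding elements. Using $e^x\le1+2x$ on
$[0,1]$, successive conditioning and \eqref{eq:reprice}, we get
\[
 \mathbb E\,e^Y\le\exp\Big(C\sum_{m\ge M}8^{-(m-M)}\pi_n(\Delta_m)\Big)
 \le e^{C_1n}.
\]
Thus $\Prob(Y>(C_1+1)n)\le e^{-n}$. By the Borel--Cantelli lemma, almost surely
$Y\le(C_1+1)n$ for all large $M$.

For such $M$, let $\Xi$ be the set of $\lambda\notin\Gamma_M$ that collide or
have level at most $j_n$. Then $\pi_n(\Xi)\lesssim n$ and
$|c_\lambda|\le\theta_M$ on $\Xi$. By Lemma \ref{lem:sums}(i), the
corresponding part of $f_c^\sigma$ has $E^*_{Cn}\lesssim\theta_M$.

At any point $x$, the terms from $\Delta_m\setminus\Xi$ that do not vanish come
from $O(1+m-M)$ levels in $(j_n,J_m]$, and from at most one level above $J_m$.
Therefore
\[
 \Big\|\sum_{\lambda\notin\Gamma_M\cup\Xi}|c_\lambda\psi_{\varpi(\lambda)}|
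 \Big\|_{L^\infty}\lesssim\sum_{m\ge M}(1+m-M)\theta_m .
\]
The set $\Gamma_M\cup\Xi$ is finite and the right side tends to zero. So the
series converges uniformly to a continuous function. By \eqref{eq:head} and
Lemma \ref{lem:grid}, for all large $M$,
\[
 E_{C2^M}(f_c^\sigma)\lesssim\sum_{m<M}2^{-\kappa(M-m)}\theta_m
 +\sum_{m\ge M}(1+m-M)\theta_m .
\]
Hardy's inequality gives $f_c^\sigma\in A^\gamma_q$.

\emph{Part (ii), converse.}
By (i), applied with a large exponent, the linear space $A^\gamma_q$ contains
every $\psi_\lambda$. So $\{f_c^\sigma\in A^\gamma_q\}$ is a tail event for the
independent levels, and has probability zero or one. Suppose the probability is
one. Choose $H$ such that $\mc H:=\{\|f_c^\sigma\|_{A^\gamma_q}\le H\}$ has
probability at least $1/2$. By Lemma \ref{lem:inverse}, for every $m$,
\[
 \Prob\big(\mc H\cap\{E_{2^m}(f_c^\sigma)\ge\eta\,t_{A2^m}(c)\}\big)\ge\tfrac25 .
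\]
For $q<\infty$, integration over $\mc H$ gives
$\frac25\sum_m(2^{m\gamma}\eta\,t_{A2^m}(c))^q\le H^q$. For $q=\infty$ we get
$2^{m\gamma}\eta\,t_{A2^m}(c)\le H$ directly.

In particular $t_A(c)<\infty$. Sets of finite price are finite, so $c$ is
bounded, and then every $t_n(c)$ is finite. Lemma \ref{lem:thr} shows that
$c\in\seq$.
\end{proof}

The same estimates give the exact order on Besov balls.

\begin{theorem}[Exact Rates for Besov Spaces]\label{thm:besov}
Let $r\ge1$, $0<\tau<p\le\infty$ and $s=1/\tau-1/p$. Let $0<q<p$ if $p<\infty$,
and $0<q\le1$ if $p=\infty$. Put $1/u:=(1/\tau-1/q)_+$. Then, uniformly in
$n\in\N$ and in admissible $v$,
\[
 \sup_{\|f\|_{B^{(v)}_q(L^\tau)}\le1}E_n(f)\ \sim\
 \varphi_n:=n^{-2s}\,\Big\|\Big(\frac{i^s}{v_{j_n+i}}\Big)_{i=1}^n\Big\|_{\ell^u}.
\]
\end{theorem}

\begin{proof}
Put $\bar q:=\max\{q,\tau\}$, so that $s-1/u=1/\bar q-1/p>0$. Comparing the
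entry $i$ of $\varphi_{2n}$ with the entry $\lceil i/2\rceil$ of $\varphi_n$
gives the first of the inequalities
\begin{equation}\label{eq:reg}
 \varphi_{2n}\le2^{-(1/\bar q-1/p)}\varphi_n,\qquad
 \varphi_N\ge4^{-s}V^{-2}\varphi_n\quad(n\le N\le2n).
\end{equation}
The second holds because $j_N\le j_n+2$. We write
$y_{n,j}:=(\pi_n(j)/n)^s/v_j$.

\emph{Upper bound.}
Apply Lemma \ref{lem:dec}(i) on a cube $\Omega'\supset\overline\Omega$, and use
the index set and the cube $Q_0$ belonging to $\Omega'$. The numbers
$\xi_j:=v_j\|c\|_{\ell^\tau(\nabla_j)}$ satisfy $\|\xi\|_{\ell^q}\lesssim1$.
Fix $n$ and put $\hat c_\lambda:=|c_\lambda|/(\varphi_nh_n(\lambda))$. Since
$s\tau+\tau/p=1$,
\begin{equation}\label{eq:level}
 \sum_{\lambda\in\nabla_j}\pi_n(\lambda)\,\hat c_\lambda^{\,\tau}
 =n\,(\xi_jy_{n,j}/\varphi_n)^\tau .
\end{equation}
The $\ell^u$ norm of $(y_{n,j})_{j_n\le j<j_n+n}$ is at most $V\varphi_n$. On
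the levels $j\ge j_n+n$, the $\ell^{\bar q}$ norm of $c$ is
$\lesssim1/v_{j_n+n}\lesssim n^{1/\bar q-1/p}\varphi_n$. By H\"older's
inequality,
\begin{equation}\label{eq:two}
 \sum_{j_n\le|\lambda|<j_n+n}\pi_n(\lambda)\,\hat c_\lambda^{\,\tau}
 +\sum_{|\lambda|\ge j_n+n}\pi_n(\lambda)\,\hat c_\lambda^{\,\bar q}\lesssim n .
\end{equation}
The levels below $j_n$ have price $O(n)$. Hence
$\pi_n(\Lambda_n(\varphi_n))\lesssim n$, and $\theta_m:=C\varphi_{2^m}$ is a
threshold sequence.

Let $n=2^M$. By \eqref{eq:head} with large $\kappa$, and by \eqref{eq:reg}, we
have $E^*_{Cn}(f_M)\lesssim\varphi_n$. We claim the same bound for $f_c-f_M$.
For $p<\infty$ it follows from \eqref{eq:tail} and \eqref{eq:reg}.

Let $p=\infty$. Then $\sum\xi_j\lesssim1$, so the series converges uniformly,
and $f$ is continuous because $B^{d/\tau}_1(L^\tau)\subset C(\R^d)$. Outside
$\Gamma_M$ we have $\hat c_\lambda\lesssim1$. If $\tau\le1$, then $\bar q\le1$,
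and \eqref{eq:two} gives
$\sum_{\lambda\notin\Gamma_M}\pi_n(\lambda)\hat c_\lambda\lesssim n$. So Lemma
\ref{lem:sums}(ii) proves the claim.

If $\tau>1$, then $u=\infty$ and $y_{n,j}\lesssim\varphi_n$ for all $j\ge j_n$.
Discard the terms of $f_c-f_M$ with $\hat c_\lambda\le\xi_{|\lambda|}$. Their
sum has uniform norm $\lesssim\varphi_n\sum\xi_j\lesssim\varphi_n$. By
\eqref{eq:level}, the other terms of a level $j\ge j_n$ satisfy
$\sum\pi_n(\lambda)\hat c_\lambda\lesssim n\xi_j$. So Lemma \ref{lem:sums}(ii)
applies again.

Lemma \ref{lem:grid} now gives $E_{C2^M}(f)\lesssim\varphi_{2^M}$. We also have
$\|f\|_{L^p(\Omega)}\lesssim1$, and \eqref{eq:reg} extends the bound to all
$n$.

\emph{Lower bound.}
Use a single $C^\infty$ generator and let $N:=An$. Fix a constant $D$ such that
$\#\nabla_j\ge3N^2$ for $j>j_N+D$, and let
$\mc J:=\{j_N+D+1,\dots,j_N+D+N\}$. Then
$\|(y_{N,j})\|_{\ell^u(\mc J)}\ge V^{-D}\varphi_N$. By the case of equality in
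H\"older's inequality, there are $\chi_j\ge0$ with
\[
 \sum_{j\in\mc J}\chi_j=1,\qquad
 \big\|(\chi_j^{1/\tau}/y_{N,j})\big\|_{\ell^q(\mc J)}\lesssim1/\varphi_N .
\]
On level $j\in\mc J$, let $c$ have $\lfloor3N\chi_j/\pi_N(j)\rfloor$ entries
equal to $h_N(j)$. Let all other entries vanish. Then
$\pi_N(\supp c)\ge3N-N>N$, so $t_N(c)\ge1$. Also
$v_j\|c\|_{\ell^\tau(\nabla_j)}\le(3\chi_j)^{1/\tau}/y_{N,j}$.

By Lemma \ref{lem:dec}(ii), every $f_c^\sigma$ has Besov norm
$\lesssim1/\varphi_N$. By Lemma \ref{lem:inverse}, one of them has
$E_n(f_c^\sigma)\ge\eta$. Finally, $\varphi_N\gtrsim\varphi_n$ by
\eqref{eq:reg}.
\end{proof}

The entries of Table \ref{tab} follow. Let $q\le\tau$, so that $u=\infty$. For
$v_j=2^{jd\delta}$ with $0\le\delta\le\delta_0$ and $\alpha/d=s+\delta$,
\[
 \varphi_n\sim n^{-2\alpha/d}\max_{1\le i\le n}i^s2^{-id\delta}
 \sim n^{-2\alpha/d}\min\{n,1/\delta\}^s\sim(n+\delta n^2)^{-\alpha/d}.
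\]
So super-convergence sets in at $n\sim1/\delta$, and the best constant in the
rate $n^{-2\alpha/d}$ grows like $\delta^{-s}$ as $\delta\to0$. For
$v_j=(1+j)^b$,
\[
 \varphi_n\sim n^{-2s}\max_{1\le i\le n}\frac{i^s}{(i+\log2n)^b}\sim
 \begin{cases}n^{-s-b},&0\le b\le s,\\ n^{-2s}(\log2n)^{s-b},&b>s.\end{cases}
\]
Thus a logarithmic gain in smoothness buys a power of $n$. A break at $b=s$ is
also familiar from the entropy numbers of such embeddings \cite{CK}. The last
row of the table is the case $v_j=1$, $q>\tau$.

\begin{remark}[The Condition $\gamma>2$]
For $p=\infty$ and $\gamma<2$, the inequality in Theorem \ref{thm:main}(i) is
false in general. Take $\Omega=(0,1)^d$ and the generator
$\prod_i(1-|x_i|)_+$. Fix a large $L$, let $N$ be much larger, and put
$k:=\lfloor N^2/L^2\rfloor$. Let $c$ have $k$ entries equal to $N^{-\gamma}$ on
each level in $(j_N+L,j_N+2L]$, and no other nonzero entries. Then
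$\pi_N(\supp c)\le3N$, so $\|c\|_{\seq}\lesssim1$.

The grid $\Omega\cap2^{-j_N-L}\Z^d$ has $M\sim N^22^{Ld}$ points. For any $k$
of them, some shuffle centers one term of each of these levels at each chosen
point. Then $f_c^\sigma$ equals $LN^{-\gamma}$ at the chosen points and
vanishes at the others. Since $\log\binom Mk\gtrsim N^2/L$, Lemma
\ref{lem:signs} yields a shuffle and $n\sim N/\sqrt L$ with
$E_n(f_c^\sigma)\ge LN^{-\gamma}/2$. Hence
$\|f_c^\sigma\|_{A^\gamma_q}\gtrsim L^{1-\gamma/2}$, which is unbounded. For
$p=\infty$ and $\gamma\le2$ we do not determine the sequences for which
\emph{every} shuffle lies in $A^\gamma_q$.
\end{remark}

\begin{remark}[Unbounded Domains]
Boundedness of $\Omega$ cannot be dropped. Take a smooth generator, let $N=An$,
and let $c$ consist of $N+1$ entries equal to one on a single level of price
one. Then $t_N(c)=N^{1/p}$. By Lemma \ref{lem:inverse}, some shuffle has error
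$\gtrsim N^{1/p}$. Dilate this function to level zero, preserving the $L^p$
norm. Its error in $L^p(\R^d)$ is still $\gtrsim N^{1/p}$, while its norm in
$B^\alpha_q(L^\tau(\R^d))$ is $\lesssim N^{1/\tau}$ for every $\alpha$. So on
$\R^d$ no exponent larger than $1/\tau-1/p$ is possible. In particular, the
rates of \cite{AN} strictly above the critical line do not hold for
$\Omega=\R^d$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AN} M.~Ali and A.~Nouy, \emph{Approximation of smoothness classes by
deep rectifier networks}, SIAM J. Numer. Anal., 59 (2021); arXiv:2007.15645.

\bibitem{BMM} P.~L.~Bartlett, V.~Maiorov, and R.~Meir, \emph{Almost linear
VC-dimension bounds for piecewise polynomial networks}, Neural Comput., 10
(1998), pp.~2159--2173.

\bibitem{CK} F.~Cobos and T.~K\"uhn, \emph{Approximation and entropy numbers in
Besov spaces of generalized smoothness}, J. Approx. Theory, 160 (2009),
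pp.~56--70.

\bibitem{CDDD} A.~Cohen, W.~Dahmen, I.~Daubechies, and R.~DeVore, \emph{Tree
approximation and optimal encoding}, Appl. Comput. Harmon. Anal., 11 (2001),
pp.~192--226.

\bibitem{CDF} A.~Cohen, I.~Daubechies, and J.-C.~Feauveau, \emph{Biorthogonal
bases of compactly supported wavelets}, Comm. Pure Appl. Math., 45 (1992),
pp.~485--560.

\bibitem{CDH} A.~Cohen, R.~A.~DeVore, and R.~Hochmuth, \emph{Restricted
nonlinear approximation}, Constr. Approx., 16 (2000), pp.~85--113.

\bibitem{DPY} R.~A.~DeVore, P.~Petrushev, and X.~M.~Yu, \emph{Nonlinear wavelet
approximation in the space $C(\R^d)$}, in Progress in Approximation Theory,
Springer, 1992, pp.~261--283.

\bibitem{DP} R.~A.~DeVore and V.~A.~Popov, \emph{Interpolation of Besov
spaces}, Trans. Amer. Math. Soc., 305 (1988), pp.~397--414.

\bibitem{DS} R.~A.~DeVore and R.~C.~Sharpley, \emph{Besov spaces on domains in
$\R^d$}, Trans. Amer. Math. Soc., 335 (1993), pp.~843--864.

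\bibitem{GJ} P.~W.~Goldberg and M.~R.~Jerrum, \emph{Bounding the
Vapnik--Chervonenkis dimension of concept classes parameterized by real
numbers}, Mach. Learn., 18 (1995), pp.~131--148.

\bibitem{GKNV} R.~Gribonval, G.~Kutyniok, M.~Nielsen, and F.~Voigtlaender,
\emph{Approximation spaces of deep neural networks}, Constr. Approx., 55
(2022), pp.~259--367.

\bibitem{GKV} P.~Grohs, A.~Klotz, and F.~Voigtlaender, \emph{Phase transitions
in rate distortion theory and deep learning}, arXiv:2008.01011.

\bibitem{LSYZ} J.~Lu, Z.~Shen, H.~Yang, and S.~Zhang, \emph{Deep network
approximation for smooth functions}, SIAM J. Math. Anal., 53 (2021),
pp.~5465--5506.

\bibitem{Nagler} T.~Nagler, \emph{Optimal approximation of smooth functions by
ReLU neural networks}, arXiv:2610.22693.

\bibitem{Siegel} J.~W.~Siegel, \emph{Optimal approximation rates for deep ReLU
neural networks on Sobolev and Besov spaces}, J. Mach. Learn. Res., 24 (2023);
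arXiv:2211.14400.

\bibitem{Yang} Y.~Yang, \emph{On the optimal approximation of Sobolev and Besov
functions using deep ReLU neural networks}, arXiv:2409.00901.

\bibitem{YF} Y.~Yang and J.~Fan, \emph{Approximation and learning of
anisotropic and mixed smooth functions by deep ReLU neural networks},
arXiv:2605.31152.

\bibitem{Y17} D.~Yarotsky, \emph{Error bounds for approximations with deep ReLU
networks}, Neural Networks, 94 (2017), pp.~103--114.

\bibitem{Y18} D.~Yarotsky, \emph{Optimal approximation of continuous functions
by very deep ReLU networks}, in Conference on Learning Theory, 2018;
arXiv:1802.03620.

\end{thebibliography}
\end{document}
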